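\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defin}[1]{{\em #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathsf E}}
\newcommand{\Prob}{{\mathsf P}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{General summation of lacunary series and nonmeasurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kolmogorov's principle that summation of divergent series produces
nonmeasurable functions is proved for arbitrary Hadamard lacunary series.
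If the coefficients tend to zero and are not square summable, then every
regular summation on a set of positive measure has a nonmeasurable sum.
Thus Zygmund's theorem on matrix methods extends to all regular methods with
measurable sums. The reason is a cancellation theorem: every set of positive
measure contains a bounded number of points at which the divergent series add
up to a series converging to any prescribed value. A version for bounded
coefficients is also obtained, and the hypotheses are shown to be sharp.
\end{abstract}

\section{Introduction and general theorems}
\label{sec:intro}

Hardy \cite{hardy49} and Kolmogorov \cite{kolmogorov25} proposed to define the
sum of a divergent series by axioms instead of a formula. Kolmogorov also
announced the price: whoever can sum $\sum\sin 3^nt$ can exhibit a
nonmeasurable function. Zygmund proved such a statement for $\sum\cos 2^nt$
(\cite{zygmund59}, Ch.~5, Problem 26). Lyubich \cite{lyubich08},
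\cite{lyubich12} built the axiomatic theory, showed that these series are
summable almost everywhere (a.e.), and settled the question of measurability
for all series $\sum\theta(q^nt)$, where $q\geq2$ is an integer and $\theta$ is a
trigonometric polynomial.

These results depend on exact self-similarity, which makes the sum a solution
of a cohomological equation. They do not apply even to
$\sum n^{-1/2}\sin3^nt$. For general lacunary series there is another classical
theorem of Zygmund (\cite{zygmund59}, Ch.~5, \S6): summability by a Toeplitz
matrix on a set of positive measure implies that the coefficients are square
summable. (See \cite{karagulyan22} for recent work in this direction.) Its
proof integrates the squares of the matrix means, and an axiomatic method has
no such means.

Here we treat general lacunary series and general methods together.
The cohomological equation is replaced by linear relations among the series
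taken at several points. We show that such relations exist inside every set of
positive measure, whatever the arithmetic of the frequencies.

We identify a series with the sequence $x=(\xi_n)_{n\geq0}$ of its complex
terms, and write $Tx=(\xi_{n+1})$ and $s_n(x)=\sum_{k<n}\xi_k$.

\begin{definition}
A \defin{summation} on a $T$-invariant linear space $L$ of series is a linear
functional $\sigma$ on $L$ with $\sigma(x)-\sigma(Tx)=\xi_0$, see
\cite{lyubich08}. We call $\sigma$ \defin{regular} if it gives the ordinary sum
to each convergent series in $L$, and \defin{boundedly regular} if there is
$K>0$ such that
\begin{equation}
\label{eq:br}
|\sigma(x)-z|\leq K\limsup_{n\to\infty}|s_n(x)-z|,\quad x\in L,\ z\in\C.
\end{equation}
\end{definition}

All Toeplitz methods satisfy \eqref{eq:br}, as do the Abel method and Banach
limits. Regularity is much weaker. It follows from the axioms alone if $L$
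contains all series with terms tending to zero, since a convergent series is
$x-Tx$, where $x$ is its sequence of remainders. Such summations exist
\cite{lyubich08}, and they sum every trigonometric series with coefficients
tending to zero, at every point.

A \defin{lacunary series} with ratio $q>1$ is a functional series
\begin{equation}
\label{eq:lac}
X(t)=\left(c_ke^{i\lambda_kt}\right)_{k\geq0},\quad t\in\R,\qquad
\lambda_0>0,\quad\lambda_{k+1}\geq q\lambda_k .
\end{equation}
The frequencies need not be integers. The real series
$\sum(a_k\cos\lambda_kt+b_k\sin\lambda_kt)$ is $\re X(t)$ with $c_k=a_k-ib_k$.
The existence of sums is easy.

\begin{prop}
\label{prop:exist}
There is a boundedly regular summation which sums a.e.\ every lacunary series
with bounded coefficients, together with its real part.
\end{prop}

\begin{proof}
Let $L=\{x:s_n(x)=o(n)\}$. If $x\in L$ and the arithmetic means of $s_n(x)$ are
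bounded, let $\sigma(x)$ be a fixed Banach limit of these means. Extend $\sigma$
linearly to $L$. Since $s_n(x-Tx)=\xi_0-\xi_n$, we get $\sigma(x-Tx)=\xi_0$ for
all $x\in L$. Also, \eqref{eq:br} holds with $K=1$.

The integral of $e^{i(\lambda_l-\lambda_k)t}$, $k<l$, over an interval is
$O(1/\lambda_l)$. So the integral of $|s_n(X(t))|^2$ over a bounded interval is
$O(n)$, and $s_{n^2}(X(t))=o(n^2)$ a.e. As the terms are bounded, $X(t)$ and
$\re X(t)$ belong to $L$ a.e.
\end{proof}

Our main result concerns ordinary partial sums only.

\begin{theorem}
\label{thm:cancel}
For every $q>1$ there are an integer $N$ and a constant $C$ with the following
property. Let the coefficients in \eqref{eq:lac} be bounded and
$\sum|c_k|^2=\infty$. Then for every set $E\subset\R$ of positive measure and
every $z\in\C$ there are $t_1,\ldots,t_N\in E$ such that
\begin{equation}
\label{eq:cancel}
\limsup_{n\to\infty}\Big|\sum_{j=1}^Ns_n(X(t_j))-z\Big|
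\leq C\limsup_{k\to\infty}|c_k| .
\end{equation}
In particular, if $c_k\to0$, then
\begin{equation*}
\sum_{k=0}^\infty c_k\left(e^{i\lambda_kt_1}+\cdots+e^{i\lambda_kt_N}\right)=z .
\end{equation*}
\end{theorem}

Sets of positive measure are always understood to be measurable. The proof
occupies Sections \ref{sec:mart} and \ref{sec:lac}. The general form of
Kolmogorov's principle follows at once.

\begin{theorem}
\label{thm:nonmeas}
Let $Y$ be a lacunary series \eqref{eq:lac} or its real part, with
$\sum|c_k|^2=\infty$. Let a summation $\sigma$ sum $Y(t)$ to $\psi(t)$ for all
$t$ in a set $E$ of positive measure. Assume that either
\begin{enumerate}
\item $c_k\to0$ and $\sigma$ is regular, or
\item $(c_k)$ is bounded and $\sigma$ is boundedly regular.
\end{enumerate}
Then $\psi$ is nonmeasurable. Moreover, $\re\psi$ is unbounded from above and
from below on every subset of $E$ of positive measure.
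\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:cancel} to such a subset and to a real $z$. We have
$\sigma(\sum_jY(t_j))=\sum_j\psi(t_j)$. In case (1) this number is $z$. In case
(2) it differs from $z$ by at most $KC\sup|c_k|$. As $z$ is arbitrary, the
second assertion follows. It implies the first, since a measurable function is
bounded on some subset of positive measure.
\end{proof}

Besides the regularity assumption, only the additivity of $\sigma$ has been
used. If $\sum|c_k|^2<\infty$, a lacunary series converges a.e.\
\cite{kolmogorov24}, \cite{kac41}. Hence \defin{a lacunary series with
coefficients tending to zero has a measurable regular sum on a set of positive
measure if and only if it converges a.e.}

Neither condition on the coefficients in Theorem \ref{thm:nonmeas} can be
relaxed. In Section \ref{sec:free} we prove this by a small change of the
frequencies in Kolmogorov's example.

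\begin{theorem}
\label{thm:sharp}
There is a set $D\subset(0,\pi)$ of full measure with the following property.
Let $\rho_k\geq1$ and $\rho_{k+1}/\rho_k\to1$. Then for every function
$\psi:D\to\C$ there is a regular summation which sums
\begin{equation*}
\sum_{k=0}^\infty\rho_k\sin(3^k+k)t
\end{equation*}
to $\psi(t)$ for all $t\in D$. If $\rho_k\to\infty$, the summation can be taken
boundedly regular.
\end{theorem}

Taking $\psi=0$, we see that case (1) fails for constant coefficients, and that
case (2) fails for coefficients growing arbitrarily slowly. In particular, the
nonmeasurability theorem of \cite{lyubich08}, which has constant coefficients
and needs no regularity, does not extend to general frequencies.

\begin{remark}
The closest classical statement to Theorem \ref{thm:cancel} is the theorem of
Paley and Weiss \cite{weiss59}: a lacunary power series with $c_k\to0$ and
$\sum|c_k|=\infty$ converges to any prescribed value at some point of the
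circle. If $\sum|c_k|^2=\infty$, these points form a null set, so they give no
information about measurability. Sums of boundedly many points of a large set
are also the subject of Talagrand's convexity problem for Gaussian measure,
recently solved by means of couplings \cite{song26}, \cite{hua26}. We use a
coupling too, but not those results. Its marginals must be close in total
variation to the law of the lacunary series itself.
\end{remark}

\section{Martingale series}
\label{sec:mart}

Let $\Omega=\prod_{n\geq0}A_n$, where the $A_n$ are finite sets, and let $\mu$ be
a Borel probability measure on $\Omega$ which is positive on cylinders. We call
the points of $\Omega$ \defin{paths} and their coordinates \defin{letters}. Let
$\F_n$ be generated by the letters with indices $0,\ldots,n$. Consider a
martingale $M_n:\Omega\to\R^p$ relative to $(\F_n)$, with differences
$d_n=M_n-M_{n-1}$.

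\begin{definition}
The martingale is \defin{nondegenerate}, with \defin{constant} $\kappa>0$ and
\defin{scale} $(a_n)$, $a_n>0$, if for all $n\geq1$
\begin{equation*}
|d_n|\leq a_n,\qquad
\Ex\left(\langle d_n,v\rangle^2\mid\F_{n-1}\right)\geq\kappa a_n^2|v|^2,
\quad v\in\R^p .
\end{equation*}
\end{definition}

We shall construct several dependent random paths, each with law close to $\mu$,
along which the martingale differences almost cancel. The first lemma handles a
single step. It is a form of the Shapley--Folkman lemma \cite{starr69}; compare
\cite{beck81}.

\begin{lemma}
\label{lem:round}
Let $Q_1,\ldots,Q_m$ be probability distributions on a finite set $A$. Let
$y_j:A\to\R^p$, $|y_j|\leq a$, and $w=\sum_j\int y_j\,dQ_j$. Then there is a
distribution on $A^m$ with marginals $Q_j$ whose support satisfies
\begin{equation*}
\Big|\sum_{j=1}^my_j(\alpha_j)-w\Big|\leq2pa .
\end{equation*}
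\end{lemma}

\begin{proof}
The tuples $(R_1,\ldots,R_m)$ of probability vectors with
$\sum_j\int y_j\,dR_j=w$ form a polytope, defined by nonnegativity and $m+p$
linear equations. A vertex has at most $m+p$ nonzero coordinates, so at most $p$
of its components $R_j$ are not point masses. Hence, for a vertex, the inequality
holds on the support of $R_1\otimes\cdots\otimes R_m$. Write $(Q_j)$ as a convex
combination of vertices and take the same combination of the product measures.
\end{proof}

The errors left by Lemma \ref{lem:round} would accumulate, and paths which
correct their own errors need not keep the law $\mu$. We therefore use two
groups of paths, each correcting the errors of the other.

Let the martingale be nondegenerate. For the moment assume that $A_0$ has one
element and $M_0=0$. Put
\begin{equation}
\label{eq:N}
m=\lceil(8p+2)/\kappa\rceil,\qquad N=2m .
\end{equation}
Let $\Gamma_n$ be the conditional covariance matrix of $d_n$ given $\F_{n-1}$,
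and let $g_n=m^{-1}\Gamma_n^{-1}d_n$. For $w\in\R^p$ we have
\begin{equation}
\label{eq:g}
\Ex(g_n\mid\F_{n-1})=0,\quad
\Ex\left(\langle g_n,w\rangle d_n\mid\F_{n-1}\right)=\frac wm,\quad
|g_n|\leq\frac1{(8p+2)a_n}.
\end{equation}
Suppose that $|w|\leq(4p+1)a_n$. We say that a path makes its $n$th step
\defin{with bias} $w$ if the conditional $\mu$-probabilities of its $n$th letter
are multiplied by $1+\langle g_n,w\rangle$. By \eqref{eq:g} this factor lies in
$[1/2,3/2]$, the result is a probability distribution, and the mean of $d_n$
becomes $w/m$.

Put two indices in the same \defin{class} if their scales lie in the same
interval $(2^{l-1},2^l]$, where $l$ is an integer. Let $n'$ be the index preceding $n$
in its class, if there is one. Then $a_{n'}<2a_n$, and the mapping $n\mapsto n'$
is injective.

Divide $\{1,\ldots,N\}$ into groups $G_1,G_2$ of size $m$. We generate paths
$\omega^1,\ldots,\omega^N$ letter by letter, together with \defin{errors}
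$r_n^1,r_n^2\in\R^p$. The construction depends on a \defin{drift}, that is, on
vectors $v_n$ with $|v_n|\leq a_n$, each determined by the joint history before
step $n$. At step $n$ every path of $G_i$ moves with bias
\begin{equation}
\label{eq:w}
w_n^i=v_n-r_{n'}^{3-i},
\end{equation}
where the last term is zero if $n'$ does not exist. Within each group the letters
are coupled by Lemma \ref{lem:round}, the coupling being fixed once for all for
given positions and bias. Given the history, the two groups move independently.
We set
\begin{equation}
\label{eq:r}
r_n^i=\sum_{j\in G_i}d_n(\omega^j)-w_n^i .
\end{equation}
Then $|r_n^i|\leq2pa_n$, and $r_n^i$ has conditional mean zero given the history
before step $n$. By induction $|w_n^i|\leq(4p+1)a_n$, so the construction never
stops.

The main point is that the corrections in \eqref{eq:w} cannot be seen on a
single path.

\begin{lemma}
\label{lem:marg}
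Fix a joint history up to a time $n_0\geq0$, of positive probability, and suppose
that it determines all $v_n$ with $n>n_0$. Let $j\in G_i$. Given this history,
$\omega^j$ has the law of a path making each step $n>n_0$ with the nonrandom bias
\begin{equation*}
b_n=
\begin{cases}
v_n-r_{n'}^{3-i}&\text{if $n'$ exists and $n'\leq n_0$},\\
v_n&\text{otherwise}.
\end{cases}
\end{equation*}
In particular, if the drift is zero, every path has law $\mu$.
\end{lemma}

\begin{proof}
Let $i=1$. Fix $l>n_0$ and a continuation $\gamma$ of $\omega^j$ up to time $l$.
Denote its conditional $\mu$-probability by $\mu_\gamma$. Introduce an auxiliary
process in which $\omega^j$ is forced to follow $\gamma$. At each step the other
letters of $G_1$ are drawn from their conditional distribution given the letter
of $\omega^j$, and $G_2$ moves by the original rule. Let $\tilde\Ex$ be the
expectation for this process. Multiplying the transition probabilities, we find
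that the conditional probability for $\omega^j$ to follow $\gamma$ in the
original process is
\begin{equation}
\label{eq:prod}
\mu_\gamma\,\tilde\Ex\prod_{n_0<n\leq l}
\left(1+\langle g_n(\gamma),v_n-r_{n'}^2\rangle\right).
\end{equation}
The product is a polynomial with nonrandom coefficients in the vectors $r_k^2$,
$n_0<k<l$. It is affine in each of them, because $n\mapsto n'$ is injective. In
the auxiliary process $r_k^2$ still has conditional mean zero given the history
before step $k$, since the rule for $G_2$ is unchanged. Taking conditional
expectations from the last index to the first, we may replace all these vectors
by zero. Thus \eqref{eq:prod} equals
$\mu_\gamma\prod(1+\langle g_n(\gamma),b_n\rangle)$, as claimed.
\end{proof}

Now we drop the assumptions on $A_0$ and $M_0$.

\begin{theorem}
\label{thm:mart}
Let $(M_n)$ be a nondegenerate martingale whose scale is bounded and satisfies
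$\sum a_n^2=\infty$. Define $N$ by \eqref{eq:N}. If $\mu(E)>0$ and $z\in\R^p$,
then there are $\omega^1,\ldots,\omega^N\in E$ such that
\begin{equation}
\label{eq:mart}
\limsup_{n\to\infty}\Big|\sum_{j=1}^NM_n(\omega^j)-z\Big|
\leq16p\limsup_{n\to\infty}a_n .
\end{equation}
\end{theorem}

\begin{proof}
We may take $E$ Borel. By the martingale convergence theorem there is a cylinder
in which $E$ has relative measure greater than $1-1/(4N)$. Restrict everything to
this cylinder, renumber the steps, and subtract from $z$ the initial value of the
martingale multiplied by $N$. We may thus assume that $A_0$ has one element,
$M_0=0$ and $\mu(E)>1-1/(4N)$.

\emph{Choice of the drift.} Write $r_n=r_n^1+r_n^2$, so that $|r_n|\leq4pa_n$.
Let $f_1<f_2<\cdots$ be the indices which are last in their classes. This list
may be finite or empty. Put $y_0=z$ and $y_h=-r_{f_h}$, with $y_h=0$ if $f_h$
does not exist. The $f_h$ lie in different classes and the scale is bounded.
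Hence $\sum_h|y_h|\leq B$ for a nonrandom constant $B$.

Choose disjoint finite intervals of indices $J_0<J_1<\cdots$, with $J_h$ to the
right of $f_h$ when the latter exists. Since $\sum a_n^2=\infty$, the numbers
$V_h=\sum_{n\in J_h}a_n^2$ can be made so large that
\begin{equation}
\label{eq:V}
V_h\geq B\sup_na_n,\qquad\sum_{h\geq0}\frac B{\sqrt{V_h}}\leq\frac1{4N}.
\end{equation}
Set $v_n=a_n^2y_h/(2V_h)$ for $n\in J_h$, and $v_n=0$ outside these intervals.
Then $v_n$ is known before step $n$, and $|v_n|\leq a_n$. Let $\Prob$ be the law
of the resulting process.

\emph{Cancellation.} By \eqref{eq:w} and \eqref{eq:r} we have
$\sum_jd_n(\omega^j)=2v_n+r_n-r_{n'}$. The errors telescope within each class, so
\begin{equation*}
\sum_{j=1}^NM_n(\omega^j)=2\sum_{k\leq n}v_k+\sum_{f_h\leq n}r_{f_h}
+\sum_{k\in O_n}r_k ,
\end{equation*}
where $O_n$ consists of the indices $k\leq n$ of the form $l'$ with $l>n$. The
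first term on the right tends to $\sum_{h\geq0}y_h$ and the second to
$-\sum_{h\geq1}y_h$. Together they tend to $z$. The members of $O_n$ lie in
different classes, and each of these classes contains an index greater than $n$.
Summing a geometric progression gives $\sum_{k\in O_n}a_k\leq4\sup_{l>n}a_l$.
Therefore \eqref{eq:mart} holds $\Prob$-almost surely.

\emph{The law of a path.} Let $\Prob_h$ be the law of the process whose drift is
replaced by zero on $J_h\cup J_{h+1}\cup\cdots$. Under $\Prob_0$ every path has
law $\mu$. The processes $\Prob_h$ and $\Prob_{h+1}$ agree up to the time
$n_0=\min J_h-1$, and Lemma \ref{lem:marg} applies to both at this time. Given
the history, it describes the two laws of $\omega^j$ by nonrandom biases, which
differ by $v_n$ for $n\in J_h$ and agree for the other $n$.

Relative entropy is at most the $\chi^2$-divergence. So, by \eqref{eq:g}, the
relative entropy of a step with bias $b+v_n$ with respect to a step with bias $b$
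is at most
\begin{equation*}
\Ex\left(\frac{\langle g_n,v_n\rangle^2}{1+\langle g_n,b\rangle}
\,\Big|\,\F_{n-1}\right)\leq\frac{|v_n|^2}{a_n^2}\leq\frac{B^2a_n^2}{V_h^2},
\quad n\in J_h .
\end{equation*}
By the chain rule the relative entropy of the two conditional laws is at most
$B^2/V_h$. Apply Pinsker's inequality and average over the histories. The laws of
$\omega^j$ under $\Prob_h$ and $\Prob_{h+1}$ then differ by at most
$B/\sqrt{V_h}$ on every event in $\bigcup_n\F_n$.

The process $\Prob$ agrees with $\Prob_h$ before $J_h$. By \eqref{eq:V} the law
of $\omega^j$ under $\Prob$ differs from $\mu$ by at most $1/(4N)$ on
$\bigcup_n\F_n$, and hence on all Borel sets. Thus
$\Prob(\omega^j\notin E)\leq1/(2N)$ for each $j$. With probability at least $1/2$
all $N$ paths lie in $E$.
\end{proof}

\section{Lacunary series}
\label{sec:lac}

The approximation of lacunary series by dyadic martingales is classical, see
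e.g.\ \cite{philipp75}. We need a nondegenerate martingale, and this takes some
care because the coefficients may be very irregular. In this section $X$
satisfies the hypotheses of Theorem \ref{thm:cancel}, and $C$ denotes constants
depending only on $q$.

A substitution $t\mapsto t_0+t/\lambda_0$ preserves $q$ and the $|c_k|$. Passing to
a subset of $E$, we may therefore assume that $\lambda_0=1$, that
$E\subset[0,1]$, and that $E$ contains no dyadic rationals.

Let $e_\lambda(t)=e^{i\lambda t}$, and let $P_\nu$, $\nu\geq0$, be the operator of
averaging over the dyadic intervals of length $2^{-\nu}$. Then
\begin{equation}
\label{eq:aver}
|P_\nu e_\lambda-e_\lambda|\leq|\lambda|2^{-\nu},\qquad
|P_\nu e_\lambda|\leq2^{\nu+1}/|\lambda| .
\end{equation}
Hence the series
\begin{equation*}
F_\nu=\sum_kc_kP_\nu e_{\lambda_k}
\end{equation*}
converges uniformly, and $(F_\nu)$ is a dyadic martingale.

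Put $\nu(k)=\lfloor\log_2\lambda_k\rfloor$. This function takes each value at most
$C$ times. Let $\gamma_\nu$ be the largest $|c_k|$ with $\nu(k)=\nu$, or zero if
there is no such $k$. Introduce the \defin{envelope}
\begin{equation}
\label{eq:env}
\phi_\nu=\max_{\tau\geq0}\gamma_\tau2^{-|\nu-\tau|/4}.
\end{equation}
It is positive and bounded, and it satisfies $\gamma_\nu\leq\phi_\nu$ and
\begin{equation}
\label{eq:phi}
\phi_\tau\leq2^{|\nu-\tau|/4}\phi_\nu,\qquad\sum_\nu\phi_\nu^2=\infty,\qquad
\limsup\phi_\nu\leq\limsup|c_k| .
\end{equation}
By \eqref{eq:aver},
\begin{equation*}
\Big|F_\nu-\sum_{\nu(k)<\nu}c_ke_{\lambda_k}\Big|
\leq2\sum_k|c_k|2^{-|\nu-\nu(k)|}\leq C\phi_\nu .
\end{equation*}
Consequently,
\begin{equation}
\label{eq:approx}
|F_{\nu+1}-F_\nu|\leq C\phi_\nu,\qquad
|s_l(X(t))-F_{\nu(l)}(t)|\leq C\phi_{\nu(l)} .
\end{equation}

We call $\nu$ a \defin{peak} if $\phi_\nu=\gamma_\nu$. Near a peak the martingale
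fluctuates in every direction.

\begin{lemma}
\label{lem:peak}
There is an integer $W=W(q)\geq1$ such that for every peak $\nu\geq W$, every
dyadic interval $I$ of length $2^{W-\nu}$ and every $u\in\C$ with $|u|=1$,
\begin{equation*}
\frac1{|I|}\int_I\big(\re\bar u(F_{\nu+W}-F_{\nu-W})\big)^2dt
\geq\frac{\phi_\nu^2}{16}.
\end{equation*}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $W$. Choose $k$ with $\nu(k)=\nu$ and
$|c_k|=\phi_\nu$, and put $\lambda=\lambda_k$. Let $(\cdot,\cdot)$ be the inner
product of $L_2(I,dt/|I|)$. The operator $\Delta=P_{\nu+W}-P_{\nu-W}$ is an
orthogonal projection in this space, and \eqref{eq:aver} gives
\begin{equation}
\label{eq:diag}
|\Delta e_\lambda-e_\lambda|\leq4\cdot2^{-W}.
\end{equation}

Let $\beta=\pm\lambda_l$ and $\beta\neq\lambda$. Then
$|\beta-\lambda|\,|I|\geq(1-1/q)2^W$, so $|(e_\beta,e_\lambda)|\leq C2^{-W}$. With
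\eqref{eq:diag} this yields
\begin{equation*}
|(\Delta e_\beta,e_\lambda)|=|(e_\beta,\Delta e_\lambda)|\leq C2^{-W}.
\end{equation*}
There is a second estimate. On $I$ the step function $\Delta e_\beta$ has mean zero
and total variation at most $|\beta||I|$, so its modulus is also at most
$|\beta||I|$. Integration by parts gives
$|(\Delta e_\beta,e_\lambda)|\leq3|\beta|/\lambda$. Since $\Delta$ is self-adjoint,
the same quantity is at most $3\lambda/|\beta|$, and so at most
$6\cdot2^{-|\nu(l)-\nu|}$. The geometric mean of the two estimates is
\begin{equation}
\label{eq:off}
|(\Delta e_\beta,e_\lambda)|\leq C2^{-W/2}\,2^{-|\nu(l)-\nu|/2}.
\end{equation}

The function whose square is integrated in the lemma is
\begin{equation*}
H=\frac12\sum_l\left(\bar uc_l\,\Delta e_{\lambda_l}
+u\bar c_l\,\Delta e_{-\lambda_l}\right).
\end{equation*}
Since $|c_l|\leq2^{|\nu(l)-\nu|/4}\phi_\nu$, it follows from \eqref{eq:diag} and
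\eqref{eq:off} that $|(H,e_\lambda)|\geq(\frac12-C2^{-W/2})\phi_\nu$. For large $W$
this is at least $\phi_\nu/4$, and the Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

We fix this $W$. Next we divide the scales into blocks, each dominated by one peak.

\begin{lemma}
\label{lem:blocks}
There are integers $0\leq\nu_0<\nu_1<\cdots$ and peaks $\tau_n$ such that for
$n\geq1$
\begin{equation*}
\nu_{n-1}+W\leq\tau_n\leq\nu_n-W,\qquad
\sum_{\nu=\nu_{n-1}}^{\nu_n}\phi_\nu\leq C\phi_{\tau_n}.
\end{equation*}
\end{lemma}

\begin{proof}
If the maximum in \eqref{eq:env} is attained at $\tau$, then
$\gamma_\tau=2^{|\nu-\tau|/4}\phi_\nu\geq\phi_\tau$, so $\tau$ is a peak. There are
infinitely many peaks, since otherwise $\phi_\nu$ would decrease geometrically,
against \eqref{eq:phi}. Let $\tau_0$ be any peak, and let $\tau_{n+1}$ be the least
peak which is at least $\tau_n+2W$.

Let $\tau_n\leq\nu\leq\tau_{n+1}$, and let the maximum in \eqref{eq:env} be attained
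at $\tau$. If $\tau\geq\tau_{n+1}$, then
$\phi_\nu\leq2^{-(\tau_{n+1}-\nu)/4}\phi_{\tau_{n+1}}$. Otherwise $\tau<\tau_n+2W$.
In that case $|\nu-\tau|-|\tau_n-\tau|\geq\nu-\tau_n-4W$, so
$\phi_\nu\leq2^W2^{-(\nu-\tau_n)/4}\phi_{\tau_n}$. Therefore
\begin{equation}
\label{eq:gap}
\sum_{\nu=\tau_n}^{\tau_{n+1}}\phi_\nu\leq C\max(\phi_{\tau_n},\phi_{\tau_{n+1}}).
\end{equation}
Put $\nu_n=\tau_{n+1}-W$ if $\phi_{\tau_n}\geq\phi_{\tau_{n+1}}$, and
$\nu_n=\tau_n+W$ otherwise. This cuts $[\tau_n,\tau_{n+1}]$ into two parts. On each
part the sum of the $\phi_\nu$ is at most $C$ times the value at the adjacent peak.
For the higher peak this follows from \eqref{eq:gap}. For the lower one it follows
from \eqref{eq:phi}, as its part has length $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Regard the first $\nu_0$ binary digits of $t$ as the letter with index $0$, and the
digits in the places $\nu_{n-1}+1,\ldots,\nu_n$ as the letter with index $n$. Let
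$\mu$ correspond to Lebesgue measure, and put $M_n=F_{\nu_n}$, with values in
$\C=\R^2$.

By \eqref{eq:approx} and Lemma \ref{lem:blocks} we have $|d_n|\leq a_n$, where
$a_n=C_1\phi_{\tau_n}$ and $C_1=C_1(q)$. The difference $d_n$ is the sum of the
increments of $F$ over the three intervals into which $\tau_n\pm W$ divide
$[\nu_{n-1},\nu_n]$. The conditional variances of martingale increments add. Lemma
\ref{lem:peak}, applied to the middle one, shows that $(M_n)$ is nondegenerate with
$\kappa=1/(16C_1^2)$. The scale is bounded. Moreover, $\sum a_n^2=\infty$ by
\eqref{eq:phi}, because the sum of $\phi_\nu^2$ over the $n$th block is at most
$Ca_n^2$.

Theorem \ref{thm:mart} gives points $t_1,\ldots,t_N\in E$ satisfying
\eqref{eq:mart}, with $N$ depending only on $q$. If
$\nu_{n-1}\leq\nu(l)\leq\nu_n$, then \eqref{eq:approx} and Lemma \ref{lem:blocks}
give $|s_l(X(t_j))-M_n(t_j)|\leq Ca_n$. Finally,
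$\limsup a_n\leq C_1\limsup|c_k|$, and \eqref{eq:cancel} follows.
\end{proof}

Kolmogorov's note also raises the question of a general definition of the
derivative. Theorem \ref{thm:cancel} applies to this question as well.

\begin{cor}
Let $c_k\to0$ and $\sum|c_k|^2=\infty$ in \eqref{eq:lac}, and let
\begin{equation*}
f(t)=\sum_k\frac{c_k}{i\lambda_k}e^{i\lambda_kt}.
\end{equation*}
Let $\partial$ be an additive functional on an additive group of functions, with
$\partial g=g'(0)$ whenever $g'(0)$ exists. If $\partial f(t+\cdot)$ is defined for
all $t$ in a set $E$ of positive measure, then it is a nonmeasurable function of
$t\in E$.
\end{cor}

\begin{proof}
Let $n(h)$ be the number of $\lambda_k\leq1/|h|$. As $h\to0$,
\begin{equation*}
\Big|\frac{f(t+h)-f(t)}h-s_{n(h)}(X(t))\Big|
\leq2\sum_k|c_k|\min\Big(\lambda_k|h|,\frac1{\lambda_k|h|}\Big)\to0 .
\end{equation*}
So for the points in Theorem \ref{thm:cancel} the function $\sum_jf(t_j+\cdot)$ has
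derivative $z$ at zero. Now argue as in Theorem \ref{thm:nonmeas}.
\end{proof}

\section{Series with arbitrary sums}
\label{sec:free}

In this section $\lambda_k=3^k+k$; these frequencies are lacunary with ratio $2$.
We use the finiteness theorem for unit equations, see \cite{ess02}.
\defin{Let $G\subset\C^*$ be a finitely generated group and
$\alpha_1,\ldots,\alpha_r\in\C^*$. Then the equation
$\alpha_1x_1+\cdots+\alpha_rx_r=1$ has only finitely many solutions in $G^r$ for
which no nonempty subsum on the left vanishes.}

\begin{lemma}
\label{lem:res}
Let $\zeta$ run over a finite set of roots of unity, and let the numbers $b_\zeta$
be not all zero. Then $\Phi(k)=\sum b_\zeta\zeta^{\lambda_k}$ is eventually periodic
and not eventually zero.
\end{lemma}

\begin{proof}
Eventual periodicity is clear. By the linear independence of characters, it suffices
to show that $\lambda_k$ takes each residue $r$ modulo each $m$ infinitely often. We
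use induction on $m$. For $m>1$ the sequence $3^k$ modulo $m$ has an eventual period
$l<m$. Let $d=\gcd(l,m)<m$. By induction there are arbitrarily large $k$ with
$\lambda_k\equiv r\pmod d$. For such a large $k$ we have
$\lambda_{k+jl}\equiv\lambda_k+jl\pmod m$, and this is $r$ for a suitable $j\geq0$.
\end{proof}

\begin{lemma}
\label{lem:indep}
Let $Z$ be a finite set of points $z$ of the unit circle for each of which the
sequence $(z^{3^k})$ is dense in the circle. If the numbers $b_{z,h}$, where $z\in Z$
and $0\leq h\leq h_*$, are not all zero, then
\begin{equation*}
u_k=\sum_{z,h}b_{z,h}z^{\lambda_{k+h}}
\end{equation*}
does not tend to zero.
\end{lemma}

\begin{proof}
Suppose that $u_k\to0$ and $b_{z_0,h_0}\neq0$. Choose $k_j\to\infty$ so that
$z^{3^{k_j}}\to w_z$ and $z^{k_j}\to\eta_z$ for all $z\in Z$, and $w_{z_0}$ is not a
root of unity. Passing to the limit in $u_{k_j+k}$ we get, for all $k\geq0$,
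\begin{equation}
\label{eq:unit}
\sum_{z,h}b_{z,h}U_{z,h}(k)=0,\qquad U_{z,h}(k)=\eta_zw_z^{3^{k+h}}z^{k+h}.
\end{equation}

The ratio of two sequences $U_{z,h}$ and $U_{z',h'}$ is a constant multiple of
$\alpha^{3^k}\beta^k$, where $\alpha=w_z^{3^h}/w_{z'}^{3^{h'}}$ and $\beta=z/z'$. Call
the pairs $(z,h)$ and $(z',h')$ equivalent if $\alpha$ and $\beta$ are both roots of
unity. For equivalent pairs the ratio is eventually periodic. For inequivalent pairs
it takes no value three times. Indeed, equal values at $l_0<l_1<l_2$ give
\begin{equation*}
\alpha^{3^{l_i}-3^{l_0}}\beta^{l_i-l_0}=1,\quad i=1,2 .
\end{equation*}
The determinant of the exponents is nonzero by the strict convexity of $3^x$, so
$\alpha$ and $\beta$ are roots of unity.

Collecting equivalent terms, we write \eqref{eq:unit} as $\sum_i\Phi_i(k)U_i(k)=0$.
Here the $U_i$ belong to inequivalent pairs, one of which is $(z_0,h_0)$, and the
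$\Phi_i$ are eventually periodic. If $z=\zeta z_0$ with $\zeta$ a root of unity, then
$w_z/w_{z_0}$ is a root of unity, while $w_{z_0}$ is not. Hence the class of
$(z_0,h_0)$ consists exactly of the pairs $(\zeta z_0,h_0)$ with $\zeta z_0\in Z$. Its
coefficient is $\lim_j\Phi(k_j+k+h_0)$, where $\Phi$ is as in Lemma \ref{lem:res} with
$b_\zeta=b_{\zeta z_0,h_0}$. This coefficient is periodic and not identically zero.

Thus on some infinite arithmetic progression the $\Phi_i$ are constant and not all
zero. Discard the zero terms, and for each $k$ in the progression choose a minimal
nonempty vanishing subsum of $\sum\Phi_iU_i(k)$. It has at least two terms, and the
same set of indices is chosen for infinitely many $k$. Division by one of its terms
gives a unit equation, without vanishing subsums, in the group generated by the $z$,
$w_z$ and $\eta_z$. By the finiteness theorem some ratio $U_i/U_{i'}$ with $i\neq i'$
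takes one value infinitely often. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $D$ be the set of $t\in(0,\pi)$ for which $(e^{i3^kt})$ is dense in the circle. It
has full measure by ergodicity. Put $Y(t)=(\rho_k\sin\lambda_kt)$, and consider a
nontrivial finite linear combination of the series $T^hY(t)$, $t\in D$, $h\geq0$. The
numbers $e^{\pm it}$ involved are distinct, and $\rho_{k+h}/\rho_k\to1$. So the $k$th
term of the combination is $\rho_k(u_k+o(1))$, with $u_k$ as in Lemma \ref{lem:indep}.
These terms do not tend to zero, and they are unbounded if $\rho_k\to\infty$.

Hence the $T^hY(t)$ are linearly independent modulo the convergent series. On the
$T$-invariant space $L$ spanned by them and by all convergent series, define a linear
functional $\sigma$ by the ordinary sum on convergent series and by
\begin{equation*}
\sigma(T^hY(t))=\psi(t)-s_h(Y(t)).
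\end{equation*}
The identity $\sigma(x)-\sigma(Tx)=\xi_0$ holds on the generators, so $\sigma$ is a
regular summation with $\sigma(Y(t))=\psi(t)$. If $\rho_k\to\infty$, every divergent
member of $L$ has unbounded partial sums, and \eqref{eq:br} holds with $K=1$.
\end{proof}

\section{Weighted orbital series}
\label{sec:orb}

Finally we return to cohomological equations. When weights are inserted in an orbital
series, the axioms no longer give such an equation for its sum. Nevertheless, the
equation still decides whether a measurable sum exists.

\begin{theorem}
Let $q\geq2$ be an integer, and let $\theta$ be a real $1$-periodic H\"older function
with mean zero. Let $c_n>0$ decrease to zero, with $c_{n+1}/c_n\to1$ and
$\sum c_n^2=\infty$. The following statements about the series
$\sum c_n\theta(q^nt)$ are equivalent.
\begin{enumerate}
\item The equation $\psi(t)-\psi(qt)=\theta(t)$ has a continuous $1$-periodic solution.
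\item The series converges uniformly.
\item Some regular summation sums it to a measurable function on a set of positive
measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Dirichlet's test, and $(2)\Rightarrow(3)$ is
trivial. Suppose that (1) fails. Let $\beta$ be a H\"older exponent of $\theta$.

We use Gordin's decomposition \cite{gordin69}. For the transfer operator
$(Sg)(t)=q^{-1}\sum_{j=0}^{q-1}g((t+j)/q)$ the function $S^k\theta$ is a Riemann sum of
$\theta$, so it is $O(q^{-\beta k})$. Hence $g=\sum_{k\geq1}S^k\theta$ is continuous.
The function $\chi(t)=\theta(t)+g(t)-g(qt)$ satisfies $S\chi=0$, and $\chi\neq0$
because (1) fails. The functions $\chi(q^nt)$ are therefore orthogonal in $L_2(0,1)$,
with equal nonzero norms. So the norms of $\theta_W(t)=\sum_{n<W}\theta(q^nt)$ tend to
infinity.

Let $P_\nu$ now average over the $q$-adic intervals of length $q^{-\nu}$. Put
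$s_\nu(t)=\sum_{n<\nu}c_n\theta(q^nt)$ and $F_\nu=P_\nu s_\nu$. This is a martingale,
since $P_\nu$ annihilates $\theta(q^nt)$ for $n\geq\nu$. As $c_{n+1}/c_n\to1$,
\begin{equation*}
|F_\nu-s_\nu|\leq C\sum_{n<\nu}c_nq^{-\beta(\nu-n)}\leq C_0c_\nu
\end{equation*}
with constants independent of $\nu$. Fix $W$ with $\|\theta_W\|_2\geq2C_0+2$. For all
$\nu$ from some $\nu_0$ on,
\begin{equation*}
|F_{\nu+W}(t)-F_\nu(t)-c_\nu\theta_W(q^\nu t)|\leq(2C_0+1)c_\nu .
\end{equation*}
Thus $F_{\nu+W}-F_\nu$ is uniformly $O(c_\nu)$, and its quadratic mean on each $q$-adic
interval of length $q^{-\nu}$ is at least $c_\nu$. The martingale $M_n=F_{\nu_0+nW}$ is
therefore nondegenerate, with scale proportional to $c_{\nu_0+(n-1)W}$. This scale
tends to zero and, by monotonicity, is not square summable.

By Theorem \ref{thm:mart} there is $N$ such that every set of positive measure contains
$N$ points at which the series add up to a series converging to any prescribed real
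number. As in Theorem \ref{thm:nonmeas}, this excludes (3).
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:cancel} uses the order in which Hadamard frequencies
reveal the digits of $t$. We have not proved the theorem for general Sidon spectra, and
we have not determined the least possible $N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{beck81}
J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math.
\textbf{3} (1981), 1--8.

\bibitem{ess02}
J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt, \emph{Linear equations in
variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002),
807--836.

\bibitem{gordin69}
M.~I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math.
Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{hardy49}
G.~H. Hardy, \emph{Divergent series}, Clarendon Press, Oxford, 1949.

\bibitem{hua26}
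D.~M. Hua, A.~Song, and S.~Tudose, \emph{On Talagrand's convexity conjecture},
arXiv:2605.10908.

\bibitem{kac41}
M.~Kac, \emph{Convergence and divergence of non-harmonic gap series}, Duke Math. J.
\textbf{8} (1941), 541--545.

\bibitem{karagulyan22}
G.~A. Karagulyan and V.~G. Karagulyan, \emph{On generalized lacunary series},
arXiv:2204.00927.

\bibitem{kolmogorov24}
A.~N. Kolmogorov, \emph{Une contribution \`a l'\'etude de la convergence des s\'eries
de Fourier}, Fund. Math. \textbf{5} (1924), 96--97.

\bibitem{kolmogorov25}
A.~N. Kolmogorov, \emph{Sur la possibilit\'e de la d\'efinition g\'en\'erale de la
d\'eriv\'ee, de l'int\'egrale et de la sommation des s\'eries divergentes},
C. R. Acad. Sci. \textbf{180} (1925), 362--364.

\bibitem{lyubich08}
Yu.~I. Lyubich, \emph{Axiomatic theory of divergent series and cohomological
equations}, Fund. Math. \textbf{198} (2008), 263--282.

\bibitem{lyubich12}
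Yu.~I. Lyubich, \emph{The cohomological equations in nonsmooth categories},
arXiv:1211.0229.

\bibitem{philipp75}
W.~Philipp and W.~Stout, \emph{Almost sure invariance principles for partial sums of
weakly dependent random variables}, Mem. Amer. Math. Soc., no.~161, 1975.

\bibitem{song26}
A.~Song, \emph{Sum of Gaussian vectors and large sets}, arXiv:2602.22342.

\bibitem{starr69}
R.~M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences},
Econometrica \textbf{37} (1969), 25--38.

\bibitem{weiss59}
M.~Weiss, \emph{Concerning a theorem of Paley on lacunary power series}, Acta Math.
\textbf{102} (1959), 225--238.

\bibitem{zygmund59}
A.~Zygmund, \emph{Trigonometric series}, vol.~1, Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
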